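\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{A short proof of Rogalski's criterion for stably noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rogalski proved that a right noetherian algebra with well-behaved Gelfand-Kirillov dimension stays right noetherian over a larger base field, provided that the lengths of critical composition series stay bounded. We give a short proof, by applying one specialization lemma to a counterexample of least dimension. We also reprove his three applications, to purely transcendental extensions, to polynomial identity algebras, and to homologically smooth graded algebras. The proof for polynomial identity algebras uses no dimension theory, and removes a growth hypothesis from his result.
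\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a right noetherian algebra over a field $k$, and write $R_K = R \otimes_k K$ for a field extension $k \subseteq K$. If the extension is finitely generated, the Hilbert basis theorem shows that $R_K$ is right noetherian. Following Farina \cite{Fa}, one calls $R$ \emph{stably right noetherian} when this conclusion holds for every $K$. Even a field can lack this property.

\begin{theorem}[V\'amos {\cite[Theorem 11]{Va}}]
\label{thm:vamos}
If $Z$ is an extension field of $k$ which is not finitely generated, then the ring $Z \otimes_k Z$ is not noetherian.
\end{theorem}

Resco and Small \cite{RS} found a noetherian algebra that is finitely generated over $k$ and still fails to be stably noetherian. Over an algebraically closed field there are general positive results: de Jong \cite[Theorem 5.1]{ASZ} treated locally finite graded algebras, and Bell \cite[Theorem 1.2]{Be} treated countably generated algebras when $k$ is also uncountable.

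For an arbitrary base field, Rogalski gave a criterion in terms of Gelfand-Kirillov (GK) dimension \cite[Theorem 4.1]{Ro}. It is the main theorem of his paper, and is stated in full as Theorem~\ref{thm:rogalski} below. It assumes that GK dimension is exact, finitely partitive and integer valued over suitable finitely generated subextensions of $k \subseteq K$, and that the length of a critical composition series of each module remains bounded as the subextension grows. The conclusion is that $R_K$ is right noetherian. The original proof, which is the only one we know of, first studies the effect of field extensions on homogeneous modules and on critical composition series. It then runs a lexicographic induction, over all of the subextensions at once, on the dimension of a module and on the amount by which its length can still increase.

We work instead with finitely presented modules over $R_K$ itself, and induct on the dimension alone. In Section~\ref{sec:dim} we show that the coordinates of an element of an extended module grow no faster than the element does. In Section~\ref{sec:ind} this gives the following statement in one paragraph.

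\begin{theorem}[Theorem~\ref{thm:main}]
Let $R$ be a right noetherian $k$-algebra and $k \subseteq K$ a field extension. Suppose that each nonzero finitely presented right $R_K$-module $M$ has integer GK dimension, and has no infinite ascending chain of finitely generated submodules whose factors all have dimension $\GKdim M$. Then $R_K$ is right noetherian.
\end{theorem}

Neither exactness nor critical modules are involved. Rogalski's theorem follows because the length of a critical composition series bounds the length of such a chain. The same section ends with his result on purely transcendental extensions (Theorem~\ref{thm:PT}).

In Section~\ref{sec:PI} we repeat the argument for polynomial identity (PI) algebras, with torsion in place of small dimension. Write $Q(-)$ for the classical ring of fractions.

\begin{theorem}[Theorem~\ref{thm:PI}]
Let $R$ be a right noetherian PI $k$-algebra and $k \subseteq K$ a field extension. Then $R_K$ is right noetherian if and only if $Q(R/\mf{p})_K$ is right noetherian for every prime ideal $\mf{p}$ of $R$.
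\end{theorem}

In \cite[Theorem 5.3]{Ro} this is proved for $\GKdim R < \infty$, with $K$ ranging over a class of extensions. Rogalski's characterization of stably right noetherian PI algebras is an immediate consequence (Corollary~\ref{cor:PI}). An earlier criterion in terms of residue fields, for commutative algebras over a perfect field $k$ and for $K$ the perfect closure of $k(t)$, is \cite[Theorem 3.6]{FN}.

Section~\ref{sec:graded} contains the last application, that a locally finite, right noetherian, homologically smooth $\mb{N}$-graded algebra is stably right noetherian (Theorem~\ref{thm:graded}). Here we do not need the Morita reduction to elementary algebras used in \cite{Ro}.

No result of \cite{Ro} is assumed, but we use several of its ideas. The plan of inducting on GK dimension is Rogalski's. Our Lemma~\ref{lem:coord} is a sharper form of \cite[Proposition 2.4]{Ro}, with a different proof; specialization at a maximal ideal, on which that proof rests, was applied to the stably noetherian property by Bell \cite{Be}. The use of an element with fewest monomials in Theorem~\ref{thm:PT} comes from \cite[Propositions 2.4 and 2.6]{Ro}. The use of multiplicities in Section~\ref{sec:graded} follows \cite[Section 6]{Ro}, and the Hilbert series calculation behind it is a version of those in \cite{ATV, SZ, RR}.

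\section{GK dimension, coordinates, and base field extension}
\label{sec:dim}

All modules are right modules. Let $A$ be an algebra over a field $L$. The GK dimension of a nonzero $A$-module $P$ is
\[
\GKdim P = \sup_{W,V} \ \limsup_{n \to \infty} \ \log_n \dim_L WV^n,
\]
where $0 \neq W \subseteq P$ and $1 \in V \subseteq A$ are finite-dimensional subspaces. We put $\GKdim 0 = -1$, and often say just ``dimension''. For a cyclic module $mA$ it is enough to take $W = Lm$. It is clear from the definition that passing to a subquotient cannot raise the dimension, and that the dimension of a finite sum of submodules is the largest of their dimensions.

For a field extension $L \subseteq K$ we write $(-)_K = - \otimes_L K$. The dimension of an $A_K$-module is always computed over $K$. We have $\GKdim P_K = \GKdim P$, since $\dim_K W_K V_K^n = \dim_L WV^n$ and all finite-dimensional subspaces of $P_K$ and $A_K$ lie in extended ones.

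Write an element $z \in P_K$ as $\sum_i m_i \otimes a_i$, with the $a_i \in K$ linearly independent over $L$. We call the $L$-linear combinations of the $m_i$ the \emph{coordinates} of $z$. Equivalently, they are the images of $z$ under the $A$-module maps $1 \otimes f \colon P_K \to P$, where $f \colon K \to L$ is $L$-linear. If a subspace $T \subseteq P$ contains the coordinates of $z$, then $z \in T_K$.

\begin{lemma}
\label{lem:coord}
If $m$ is a coordinate of $z \in P_K$, then $\GKdim mA \leq \GKdim zA_K$.
\end{lemma}
\begin{proof}
The set $U = \{ m \in P \mid \GKdim mA \leq \GKdim zA_K \}$ is an $L$-subspace of $P$. Write $z = \sum_{i=1}^s m_i \otimes a_i$ as above, and suppose that some $m_i$ is not in $U$. Then there is an $L$-linear map $\lambda \colon P \to L$ with $\lambda(U) = 0$ and $c = \sum_i \lambda(m_i) a_i \neq 0$. By the Nullstellensatz, the algebra $C = L[a_1, \dots, a_s, c^{-1}]$ has an $L$-algebra homomorphism $\phi$ to a finite field extension $E$ of $L$. Put $y = \sum_i m_i \otimes \phi(a_i) \in P_E$.

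For any coordinate $m$ of $y$ and any finite-dimensional subspace $V \subseteq A$, we have
\[
\dim_L mV \ \leq \ \dim_L yV \ \leq \ [E:L] \dim_E yV_E \ \leq \ [E:L] \dim_K zV_K.
\]
For the last inequality, expand the elements $zv$ in a basis of $P$, as $v$ runs over a basis of $V$. This gives a matrix over $C$, and applying $\phi$ cannot increase its rank. Replacing $V$ by $V^n$ in the display shows that $m \in U$. Hence $y \in U_E$, and $\phi(c) = (\lambda \otimes 1)(y) = 0$. This is impossible, because $c$ is a unit of $C$.
\end{proof}

We also need the familiar fact that finitely many data are defined over a finitely generated field. By a \emph{sufficiently large} subfield of $K$ we mean one containing a certain finite subset of $K$.

\begin{lemma}
\label{lem:descent}
Let $R$ be a right noetherian $k$-algebra, $k \subseteq K$ a field extension, and $M$ a finitely presented $R_K$-module. Below, $L$ and $L'$ denote intermediate fields which are finitely generated over $k$.
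\begin{enumerate}
\item Each $R_L$ is right noetherian. For sufficiently large $L$ we have $M \cong P_K$, where $P$ is a finitely generated $R_L$-module.
\item Fix such $L$ and $P$, and let $N_0 \subseteq \dots \subseteq N_r$ be finitely generated submodules of $P_K$. For sufficiently large $L' \supseteq L$, this chain is extended from a chain of submodules of $P_{L'}$. In particular, its factors are finitely presented.
\end{enumerate}
If $R$, $M$ and the $N_i$ are graded, then $P$ and the chain in $P_{L'}$ can be taken graded.
\end{lemma}
\begin{proof}
The ring $R_L$ is a central localization of a factor of some $R[x_1, \dots, x_n]$, so it is right noetherian. For (1), take $L$ so large that $R_L$ contains the entries of a presentation matrix of $M$. For (2), take $L'$ so large that $P_{L'}$ contains nested finite generating sets of the $N_i$. In the graded case, use homogeneous generators and relations.
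\end{proof}

\section{Induction on the dimension}
\label{sec:ind}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $R$ be a right noetherian $k$-algebra and $k \subseteq K$ a field extension. Suppose that for every nonzero finitely presented $R_K$-module $M$,
\begin{enumerate}
\item[(a)] $\GKdim M$ is an integer, and
\item[(b)] there is no infinite chain $N_0 \subseteq N_1 \subseteq \cdots$ of finitely generated submodules of $M$ such that $\GKdim N_{i+1}/N_i = \GKdim M$ for all $i$.
\end{enumerate}
Then $R_K$ is right noetherian. If $R$ is $\mb{N}$-graded, it suffices to assume {\rm (a)} and {\rm (b)} for graded modules and graded submodules.
\end{theorem}
\begin{proof}
Suppose not. By (a), we can choose a finitely presented non-noetherian $R_K$-module $M$ of least possible dimension $d$. Let $N \subseteq M$ be a submodule which is not finitely generated. By (b), there is a finitely generated $N_0 \subseteq N$ such that $\GKdim zR_K < d$ for all $z \in N/N_0$; otherwise we could build a forbidden chain by adjoining one element at a time. By Lemma~\ref{lem:descent} we may write $M/N_0 = P_K$, with $P$ finitely generated over a right noetherian ring $R_L$. Let $T \subseteq P$ be the submodule generated by the coordinates of all $z \in N/N_0$, so that $N/N_0 \subseteq T_K$. Since $P$ is noetherian, finitely many of these coordinates generate $T$, and so $\GKdim T < d$ by Lemma~\ref{lem:coord}. Thus $T_K$ is finitely presented of dimension less than $d$, and is therefore noetherian. It follows that $N/N_0$ is finitely generated. Then so is $N$, a contradiction.

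In the graded case, take all modules to be graded and all elements $z$ to be homogeneous. The coordinates of a homogeneous element are homogeneous, so $T$ is graded, and the argument shows that graded right ideals of $R_K$ are finitely generated. This is enough: the top-degree components of the elements of any right ideal $I$ span a graded right ideal, and elements of $I$ whose top components generate it will generate $I$, by induction on degree.
\end{proof}

To deduce Rogalski's theorem we recall its terminology. Consider finitely generated modules over a right noetherian algebra. GK dimension is \emph{exact} if $\GKdim M = \max(\GKdim N, \GKdim M/N)$ whenever $N \subseteq M$. A nonzero module is \emph{critical} if all of its proper factor modules have smaller dimension. A \emph{critical composition series} of $M$, of \emph{length} $n$, is a chain $0 = M_0 \subsetneq \dots \subsetneq M_n = M$ whose factors are critical and have nondecreasing dimensions.

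For $d \geq 0$ and $\GKdim M \leq d$, let $\mu_d(M)$ be the supremum of the number of $d$-dimensional factors in a finite chain of submodules of $M$. Thus $\mu_d(M) = 0$ if and only if $\GKdim M < d$. GK dimension is \emph{finitely partitive} if $\mu_d(M)$ is always finite. (The usual definition counts only chains in which every factor has dimension $d$. It is equivalent, as one sees by merging the smaller factors into their neighbors.) The following facts are standard.

\begin{lemma}
\label{lem:mu}
Suppose that GK dimension is exact for finitely generated modules over a right noetherian algebra, and let $M$ be such a module, of dimension at most $d$.
\begin{enumerate}
\item $\mu_d(M) = \mu_d(N) + \mu_d(M/N)$ for every submodule $N$.
\item If $M$ has a critical composition series of length $n$, then $\mu_d(M) \leq n$.
\item If GK dimension is also finitely partitive and integer valued, then $M$ has a critical composition series.
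\end{enumerate}
\end{lemma}
\begin{proof}
(1) Joining chains gives $\geq$. Each factor of a chain in $M$ is an extension of the corresponding factors of the induced chains in $N$ and $M/N$, so exactness gives $\leq$.

(2) In a chain starting at $0$ in a critical module of dimension at most $d$, only the first nonzero factor can have dimension $d$. Now apply (1).

(3) Assume $M \neq 0$, and let $e$ be the least dimension of a nonzero submodule. By (1), an $e$-dimensional submodule with least $\mu_e$ is critical. Choose a maximal $e$-dimensional critical submodule $M_1$. If $M'/M_1 \neq 0$ had dimension less than $e$, then $M'$ would have dimension $e$ and $\mu_e(M') = 1$, so $M'$ would be critical. Hence all nonzero submodules of $M/M_1$ have dimension at least $e$. Repeat with $M/M_1$; the process stops because $M$ is noetherian.
\end{proof}

Let $\mc{F}$ be a class of field extensions with the following two properties.
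\begin{enumerate}
\item[(E1)] If $F \subseteq F'$ and $F' \subseteq F''$ belong to $\mc{F}$, then so does $F \subseteq F''$.
\item[(E2)] If $F \subseteq K$ belongs to $\mc{F}$, then each finite subset of $K$ lies in an intermediate field $F'$, finitely generated over $F$, such that $F \subseteq F'$ and $F' \subseteq K$ belong to $\mc{F}$.
\end{enumerate}
The \emph{extensive} classes of \cite[Definition 3.2]{Ro} have these properties, by conditions (i) and (iii) of that definition. Examples are the class of all extensions and the class of purely transcendental extensions. Given $k \subseteq K$ in $\mc{F}$, an intermediate field $L$ is \emph{small} if it is finitely generated over $k$ and both $k \subseteq L$ and $L \subseteq K$ belong to $\mc{F}$.

\begin{theorem}[Rogalski {\cite[Theorem 4.1]{Ro}}]
\label{thm:rogalski}
Let $R$ be a right noetherian $k$-algebra of finite GK dimension, and let $k \subseteq K$ belong to $\mc{F}$. Assume the following for every small field $L$.
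\begin{enumerate}
\item[(i)] On finitely generated $R_L$-modules, GK dimension is exact, finitely partitive and integer valued.
\item[(ii)] For each finitely generated $R_L$-module $P$ there is a number $n(P)$ such that $P_{L'}$ has a critical composition series of length at most $n(P)$, whenever $L'$ is small and $L \subseteq L'$ belongs to $\mc{F}$.
\end{enumerate}
Then $R_K$ is right noetherian.
\end{theorem}

\noindent
By Lemma~\ref{lem:mu}(3) the series in (ii) always exist, so only the bound is being assumed, as in \cite{Ro}.

\begin{proof}
Let $M$ be a nonzero finitely presented $R_K$-module, of dimension $d$. By Lemma~\ref{lem:descent}(1) and (E2), we may write $M = P_K$ with $P$ a finitely generated $R_L$-module and $L$ small. Then $d = \GKdim P$ is an integer. Let $N_0 \subseteq \dots \subseteq N_r$ be finitely generated submodules of $M$ with all factors of dimension $d$. By Lemma~\ref{lem:descent}(2), and (E2) applied to $L \subseteq K$, this chain is extended from a chain in $P_{L'}$, where $L'$ is finitely generated over $L$ and both $L \subseteq L'$ and $L' \subseteq K$ belong to $\mc{F}$. By (E1), $L'$ is small. Hence $r \leq \mu_d(P_{L'}) \leq n(P)$ by Lemma~\ref{lem:mu}(2), and Theorem~\ref{thm:main} applies.
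\end{proof}

The rest of the paper is devoted to the three applications.

\begin{theorem}[Rogalski {\cite[Theorem 4.2]{Ro}}]
\label{thm:PT}
Let $R$ be a right noetherian $k$-algebra of finite GK dimension. Suppose that, for every $r \geq 0$, GK dimension is exact, finitely partitive and integer valued on finitely generated $R_{k(x_1, \dots, x_r)}$-modules. Then $R_K$ is right noetherian whenever $K$ is purely transcendental over $k$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:rogalski} to the class of purely transcendental extensions. Condition (i) is assumed. For (ii), let $L \subseteq L' = L(y_1, \dots, y_s)$ be a purely transcendental extension of small fields, and put $A = R_L$. It suffices to show that if $P$ is a finitely generated critical $A$-module, say of dimension $d$, then $P_{L'}$ is critical. For then any critical composition series over $L$ extends to one of the same length over $L'$.

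Let $0 \neq N \subseteq P_{L'}$ be a submodule. Choose a nonzero $z \in N \cap P[y_1, \dots, y_s]$ involving as few monomials as possible, and let $m \in P$ be its leading coefficient in the lexicographic order. If $a \in A$ and $ma = 0$, then $za$ involves fewer monomials, so $za = 0$. Thus $m \mapsto z$ defines an $A_{L'}$-module map $(mA)_{L'} \to N$. This map preserves the leading coefficient of every polynomial in $(mA)[y_1, \dots, y_s]$, so after clearing denominators we see that it is injective. Since $\GKdim P/mA < d$, Lemma~\ref{lem:mu}(1) gives
\[
\mu_d(N) \geq \mu_d((mA)_{L'}) = \mu_d(P_{L'}).
\]
These numbers are finite, so $\mu_d(P_{L'}/N) = 0$, that is, $\GKdim P_{L'}/N < d$.
\end{proof}

\section{PI rings}
\label{sec:PI}

The only fact we need about PI rings is Posner's theorem \cite[Theorem 13.6.5]{MR}: if $R$ is a prime PI ring and $X$ is its set of nonzero central elements, then $Q(R) = RX^{-1}$ is a simple algebra which is finite-dimensional over its center.

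\begin{theorem}
\label{thm:PI}
Let $R$ be a right noetherian PI $k$-algebra and $k \subseteq K$ a field extension. Then $R_K$ is right noetherian if and only if $Q(R/\mf{p})_K$ is right noetherian for every prime ideal $\mf{p}$ of $R$.
\end{theorem}
\begin{proof}
The condition is necessary, since $Q(R/\mf{p})_K$ is a central localization of a factor ring of $R_K$. Suppose that it holds but $R_K$ is not right noetherian. By noetherian induction, we may assume that $(R/I)_K$ is right noetherian for all nonzero ideals $I$. If $IJ = 0$ for nonzero ideals $I$ and $J$, then $I_K$ is a finitely generated $(R/J)_K$-module, so both $I_K$ and $R_K/I_K$ are noetherian, which is impossible. Hence $R$ is prime. With $X$ as above, $R_K X^{-1} = Q(R)_K$ is right noetherian.

Let $N$ be a right ideal of $R_K$. Choose a finitely generated $N_0 \subseteq N$ with $N_0X^{-1} = NX^{-1}$. As in the proof of Theorem~\ref{thm:main}, write $R_K/N_0 = P_K$ with $P$ a noetherian $R_L$-module, and let $T \subseteq P$ be generated by the coordinates of all $z \in N/N_0$. Each such $z$ is killed by an element of $X$, which then kills its coordinates. Finitely many coordinates generate $T$, so $Tx = 0$ for some $x \in X$. Thus $T_K$ is a finitely generated $(R/xR)_K$-module, and hence is noetherian. It contains $N/N_0$, so $N$ is finitely generated. As $N$ was arbitrary, this is a contradiction.
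\end{proof}

\begin{corollary}[Rogalski {\cite[Corollary 5.4]{Ro}}]
\label{cor:PI}
A right noetherian PI $k$-algebra $R$ is stably right noetherian exactly when the center of $Q(R/\mf{p})$ is finitely generated as a field over $k$ for each prime ideal $\mf{p}$.
\end{corollary}
\begin{proof}
Let $Z$ be the center of $Q = Q(R/\mf{p})$. Then $Q_K$ is free of finite rank over its central subring $Z_K$, so $Q_K$ is right noetherian if and only if $Z_K$ is noetherian. If $Z$ is finitely generated over $k$, then every $Z_K$ is a localization of a finitely generated commutative $K$-algebra, and so is noetherian. Otherwise $Z_K$ is not noetherian for $K = Z$, by Theorem~\ref{thm:vamos}. Now apply Theorem~\ref{thm:PI}.
\end{proof}

\section{Graded algebras}
\label{sec:graded}

Let $A = \bigoplus_{n \geq 0} A_n$ be a right noetherian graded $k$-algebra which is \emph{locally finite}, meaning that each $A_n$ is finite-dimensional. Since $A_{\geq 1}$ is a finitely generated right ideal, $A$ is a finitely generated algebra. It is \emph{homologically smooth} if, as a module over $A \otimes_k A^{op}$, it has a finite resolution by finitely generated graded projectives. We use two published facts about growth.
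\begin{enumerate}
\item[(G1)] A locally finite right noetherian $\mb{N}$-graded algebra $A$ satisfies $\limsup_n (\dim_k A_n)^{1/n} \leq 1$ \cite[Theorem 1.2]{SZ}.
\item[(G2)] A nonzero finitely generated graded module $M$ over a finitely generated, locally finite $\mb{N}$-graded algebra has $\GKdim M = \limsup_n \log_n \sum_{i \leq n} \dim M_i$ \cite[Lemma 6.1]{KL}.
\end{enumerate}
Fix a field extension $k \subseteq K$ and put $B = A_K$. By (G1), the Hilbert series $h_M(t) = \sum_n (\dim_K M_n) t^n$ of a finitely generated graded $B$-module converges for $0 < t < 1$.

\begin{lemma}
\label{lem:mult}
Suppose that $A$ is also homologically smooth. There is $\epsilon > 0$ such that every nonzero finitely presented graded $B$-module $M$ has integer GK dimension $d$, and the limit $e(M) = \lim_{t \to 1^-} (1-t)^d h_M(t)$ exists and satisfies $\epsilon \leq e(M) < \infty$.
\end{lemma}
\begin{proof}
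By Lemma~\ref{lem:descent}(1), $M$ has a resolution by finitely generated graded free modules. The finite bimodule resolution of $A$ extends to one of $B$, which is split as a complex of left modules; applying $M \otimes_B -$ shows that $M$ has finite projective dimension. So $M$ has a finite resolution by finitely generated graded projectives. Let $S_1, \dots, S_m$ be the simple $B_0$-modules, viewed as graded $B$-modules in degree $0$. They are finitely presented, since $B_{\geq 1}$ is finitely generated. Choose primitive idempotents $f_i \in B_0$ such that $f_iB_0$ has top $S_i$. By the Krull-Schmidt theorem, every finitely generated graded projective is a finite direct sum of shifts of the $f_iB$.

Let $\Lambda = \mb{Z}[t, t^{-1}]$. Let $v(M)$ be the row vector with entries $v_j(M) = \sum_n [M_n : S_j]\, t^n$, where the brackets denote composition multiplicities over $B_0$, and let $C$ be the matrix with rows $v(f_iB)$. The resolution of $M$ shows that $v(M) \in \Lambda^m C$. Taking $M = S_1, \dots, S_m$ gives a matrix $D$ over $\Lambda$ with $DC = I$. Then $q = \det D$ is nonzero, and $qC$ is the adjugate of $D$, so has entries in $\Lambda$. Since $h_M = \sum_j (\dim_K S_j) v_j(M)$, we conclude that $q h_M \in \Lambda$ for every $M$.

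Write $q = (1-t)^r q_0$, with $q_0 \in \Lambda$ and $q_0(1) \neq 0$, and put $\epsilon = 1/|q_0(1)|$. Shifting the grading, we may assume that $M_n = 0$ for $n < 0$. We have $h_M = (1-t)^{-d} p/q_0$ for some $d \in \mb{Z}$ and some $p \in \Lambda$ with $p(1) \neq 0$. As $h_M$ is positive and nondecreasing on $(0,1)$, we get $d \geq 0$ and
\[
\lim_{t \to 1^-} (1-t)^d h_M(t) = p(1)/q_0(1) \geq \epsilon.
\]
Finally, let $s_n = \sum_{i \leq n} \dim_K M_i$. Then $s_n \leq (1 - 1/n)^{-n} h_M(1 - 1/n) = O(n^d)$. On the other hand, if $s_n = O(n^c)$ with $c \geq 0$, then $h_M(t) = (1-t) \sum_n s_n t^n = O((1-t)^{-c})$ as $t \to 1^-$, so $c \geq d$. By (G2), $\GKdim M = d$.
\end{proof}

\begin{theorem}[Rogalski {\cite[Theorem 6.3]{Ro}}]
\label{thm:graded}
Every locally finite, right noetherian, homologically smooth $\mb{N}$-graded $k$-algebra $A$ is stably right noetherian.
\end{theorem}
\begin{proof}
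We check the graded hypotheses of Theorem~\ref{thm:main} for $B = A_K$. Lemma~\ref{lem:mult} gives (a). Let $M$ be a finitely presented graded $B$-module of dimension $d \geq 0$, and let $N_0 \subseteq \dots \subseteq N_r$ be finitely generated graded submodules with all factors of dimension $d$. The factors are finitely presented by Lemma~\ref{lem:descent}(2), and $\sum_i h_{N_{i+1}/N_i}(t) \leq h_M(t)$ for $0 < t < 1$. Multiplying by $(1-t)^d$ and letting $t \to 1^-$ gives $r \epsilon \leq e(M)$. This proves (b).
\end{proof}

Graded twisted Calabi-Yau algebras are homologically smooth by definition. So the locally finite right noetherian ones, which include the noetherian Artin-Schelter regular algebras, are stably right noetherian; this is \cite[Corollary 1.7]{Ro}.

\end{document}
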